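\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Ts}{\mathbb{T}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\Bs}{\mathcal{B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}{\medskip\noindent\textbf{Proof.} }
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Sharp Conditions for Short-Time Existence of\\ Scale-Invariant Hamiltonian Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hunter proved short-time existence in $H^s$, $s>\nu$, for scale-invariant Hamiltonian wave equations of degree $\nu$ whose kernels satisfy a certain bound, and suggested that the bound is necessary. We prove that it is necessary for kernels that obey symbol estimates, and that it is not necessary if these estimates are relaxed by any unbounded factor. We also extend the existence theorem to the critical regularity $s=\nu$, and prove matching non-existence results there. These apply, in particular, to nonlinear Rayleigh waves.
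\end{abstract}

\section{Introduction}

This paper gives necessary and sufficient conditions for the well-posedness of periodic equations of the form
\begin{equation}\label{ee}
u_t+a(u,u)_x=0,\qquad u(x,0)=f(x),
\end{equation}
where $a$ is a bilinear Fourier multiplier whose kernel $S$ is symmetric and homogeneous of degree $\mu=\nu-3/2$. After a change of variable, the class contains the surface wave equation \cite{ali,hiz}
\begin{equation}\label{surf}
\varphi_t+\tfrac12\mathbf H[\psi^2]_{xx}+\psi\varphi_{xx}=0,\qquad \psi=\mathbf H[\varphi],
\end{equation}
in which $\mathbf H$ is the Hilbert transform. This equation is known to be solvable in $H^s$ for $s>5/2$. Our results show that it is well-posed in the Besov space $B^{5/2}_{2,1}$, whereas generic data in $H^{5/2}$ have no solution in $H^{5/2}$ on any time interval.

The kernel is determined by a function $g$ of one variable, its \emph{profile}:
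\begin{equation}\label{defg}
S(-m-n,m,n)=n^\mu g(m/n),\qquad m\ge n\ge1 .
\end{equation}
Hunter \cite{hunter} proved short-time existence and uniqueness in $H^s$ for $s>\nu$ (and $s>1/2$) under the condition $|S(k,m,n)|\le C\min\{|k|,|m|,|n|\}^\mu$, which says that $g$ is bounded. He remarked that this condition appears to be necessary for an $H^s$-theory.

We first lower the regularity to the critical value. Under Hunter's condition the problem is well-posed in $B^\nu_{2,1}$. It is well-posed in $B^\nu_{2,q}$ if the dyadic suprema of $|g|$ belong to $\ell^{q'}$, where $1/q+1/q'=1$ (Theorem~\ref{th:ex}).

We then turn to the necessity of the bound. Suppose that $g\in C^2[1,\infty)$ and
\begin{equation}\label{symb}
\lambda|g'(\lambda)|+\lambda^2|g''(\lambda)|\le C_0\left(1+|g(\lambda)|\right).
\end{equation}
Then, for each $s>\nu$, \emph{the problem is well-posed in $H^s$ if and only if $g$ is bounded} (Theorems~\ref{th:ex} and \ref{th:nec}). The profile may be complex, need not be monotone, and may grow arbitrarily slowly. The constant $C_0$ cannot be replaced by any function that tends to infinity (Theorem~\ref{th:counter}), so some hypothesis like \eqref{symb} is unavoidable.

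Theorem~\ref{th:crit} gives non-existence at the critical regularity. Together, these results classify the profiles
\begin{equation}\label{power}
g(\lambda)=\lambda^\alpha g_0(1/\lambda),\qquad \alpha\in\mathbb R,\quad g_0\in C^2([0,1];\Cx),\quad g_0(0)\ne0,
\end{equation}
as follows:
\begin{center}
\begin{tabular}{c|ccc}
 & $\alpha<0$ & $\alpha=0$ & $\alpha>0$\\ \hline
$H^s$, $s>\nu$ & well-posed & well-posed & ill-posed\\
$H^\nu$ & well-posed & ill-posed & ill-posed
\end{tabular}
\end{center}
The transition at $\alpha=0$ can be located exactly. If $g$ is real, satisfies \eqref{symb}, and $\lambda g'/g$ has a finite limit at infinity, then \emph{the problem is well-posed in $H^\nu$ if and only if}
\begin{equation}\label{dini}
\int_1^\infty g(\lambda)^2\,\frac{d\lambda}{\lambda}<\infty .
\end{equation}

Two questions are left open. We do not decide whether \eqref{dini} is necessary for general complex profiles. We also do not classify the range $s<\nu$. When $\alpha=0$, Theorem~\ref{th:crit} excludes any local theory in that range which propagates $H^\nu$-regularity, but it does not exclude rough solutions.

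Hunter's existence theory was extended to surface waves in variational problems in \cite{bc}, and continuous dependence for \eqref{surf} was proved by Secchi \cite{secchi}. For non-Hamiltonian kernels of degree zero, a symmetry condition decides well-posedness \cite{benzoni,bct}. That condition is automatic for Hamiltonian kernels, and the obstruction in Theorem~\ref{th:nec} is a different one, namely degenerate dispersion. This mechanism was studied in \cite{ambrose} and by Jeong and Oh \cite{jo}, whose results include the compacton equation of Section~\ref{sec:ex}. Chae, Jeong and Oh \cite{cjo} used it for generalized SQG equations with unbounded multipliers.

Ill-posedness in $H^{3/2}$ is known for the Burgers and Camassa-Holm equations \cite{guo,lps}. Our data for Theorem~\ref{th:crit} follow the idea of Bourgain and Li \cite{bl} of combining a strain spread over many scales with a high-frequency perturbation. Reduced models for such data appear in \cite{elgindi,khalil}, and a logarithmic threshold like \eqref{dini} occurs for regularized Euler equations \cite{kwon}. We also use frequency envelopes \cite{tao} and the transport of Wigner functions \cite{lp}.

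Section~\ref{sec:ee} fixes the notation and Section~\ref{sec:ex} discusses examples. We prove local existence in Section~\ref{sec:loc}, the necessity of the bound in Section~\ref{sec:nec}, and non-existence in the critical spaces in Section~\ref{sec:crit}. The last proof relies on a limit equation, which is analyzed in Section~\ref{sec:lim}.

\section{The evolution equation}\label{sec:ee}

All solutions are real functions with zero mean on the circle $\Ts$ of length $2\pi$. We write $u_k$ for the Fourier coefficients of $u$, and a star for complex conjugation. The form $a$ is given by
\[
a(u,v)_k=\sum_{n\in\mathbb Z}S(-k,k-n,n)u_{k-n}v_n .
\]
As in \cite{hunter}, the kernel is invariant under permutations, positively homogeneous of degree $\mu$, zero when $kmn=0$, and satisfies $S(-k,-m,-n)=S^*(k,m,n)$. Throughout the paper we assume that
\[
\mu>-1,\qquad \nu=\mu+3/2 .
\]
This includes the range $\mu\ge0$ of the main theorem of \cite{hunter}.

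From now on wavenumbers are positive unless stated otherwise. With $\sigma(m,n)=S(-m-n,m,n)$, equation \eqref{ee} reads
\begin{equation}\label{spec}
\dot u_k=-ik\Bigl[\sum_{m+n=k}\sigma(m,n)u_mu_n+2\sum_{n}\sigma^*(k,n)u_{k+n}u_n^*\Bigr].
\end{equation}
Equation \eqref{defg} defines $g$ at rational points, and a smoothness assumption on $g$ refers to an extension to $[1,\infty)$.

\subsection{Function spaces}

The norm of $H^s$ is $\|u\|_s=(\sum_k k^{2s}|u_k|^2)^{1/2}$. For $j\ge0$, let $D_j=[2^j,2^{j+1})$ and
\[
b_j(u)=\Bigl(\sum_{k\in D_j}k^{2\nu}|u_k|^2\Bigr)^{1/2},\qquad
\gamma_j=\sup\left\{|g(\lambda)| : \lambda\ge1,\ 2^{j-1}\le\lambda\le2^{j+1}\right\}.
\]
The space $\Bs_q=B^\nu_{2,q}$ has the norm $\|(b_j(u))\|_{\ell^q}$. Thus $\Bs_2=H^\nu$, and $H^s\subset\Bs_1$ for $s>\nu$. We will often use the inequalities
\begin{equation}\label{basic}
\sum_{k\in D_j}k^{\mu+1}|u_k|\le b_j(u),\qquad
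|\sigma(m,n)|\le n^\mu\gamma_{j-i}\quad(n\le m,\ n\in D_i,\ m\in D_j).
\end{equation}

\subsection{Solutions}

If
\begin{equation}\label{growth}
s>0,\qquad |g(\lambda)|\le C\lambda^{2s},
\end{equation}
then the right-hand side of \eqref{spec} converges absolutely and is bounded by $C_k\|u\|_s^2$. If $g$ satisfies \eqref{symb} but grows faster than this, then the series for $k=1$ diverges for some $u\in H^s$, and we count the problem as ill-posed in $H^s$.

Let $X$ be $H^s$ or $\Bs_q$. A \emph{solution in $X$} is a bounded function from a time interval into $X$ whose coefficients satisfy the time-integrated form of \eqref{spec}. The problem is \emph{well-posed in $X$} if, for each ball of data, there is a $T>0$ such that a unique solution exists on $[-T,T]$, belongs to $C([-T,T];X)$, and depends continuously on $f$ in that space.

Let $F_R$ be the set of $f\in X$ that have a solution on $[0,1/R]$ with $\sup_t\|u\|_X\le R$. Well-posedness implies that some $F_R$ is a neighborhood of zero. If every $F_R$ is nowhere dense, then \emph{generic} data, in the sense of Baire, have no solution in $X$ on any interval $[0,T]$.

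\section{Examples}\label{sec:ex}

\subsection{Burgers and surface wave equations}

The inviscid Burgers equation has $\mu=0$ and $g=1$. Equation \eqref{surf}, written for $u=|\partial_x|^{1/2}\varphi$, has
\[
S=\frac{2|kmn|^{1/2}}{|k|+|m|+|n|},\qquad \nu=2,\qquad g(\lambda)=\Bigl(1+\frac1\lambda\Bigr)^{-1/2}.
\]
Theorems~\ref{th:ex} and \ref{th:crit}(a) give the statements about \eqref{surf} made in the introduction.

The kernel for Rayleigh waves on an isotropic half-space is a linear combination of terms $|kmn|^{1/2}/(r_1|k|+r_2|m|+r_3|n|)$ with $r_i>0$ (see \cite{hunter}), so $g$ is a smooth function of $1/\lambda$. The problem is always well-posed in $B^2_{2,1}$. It is well-posed in $H^2$ if and only if $g(\infty)=0$.

\subsection{Compacton equations}

For an integer $r\ge1$, the kernel $S=(ikmn)^r$ gives
\[
u_t+\partial_x^{r+1}(\partial_x^ru)^2=0,\qquad \mu=3r,\qquad g(\lambda)=\bigl(-i\lambda(\lambda+1)\bigr)^r .
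\]
By Theorem~\ref{th:nec}(c), generic data have no solution in $H^s$ whenever $s>r+3/2$. For $r=1$ and $v=u_x$, this concerns $v_t+(v^2)_{xxx}=0$ in $H^s$ with $s>3/2$. The non-existence results of \cite{jo} for this equation are at higher regularity, but unlike ours they apply to some $C^\infty$ data.

\subsection{Logarithmic profiles}

Let $g(\lambda)=(1+\log\lambda)^{-\delta}$. The problem is well-posed in $H^s$, $s>\nu$, exactly when $\delta\ge0$, and in $H^\nu$ exactly when $\delta>1/2$.

The general criterion \eqref{dini} is obtained in the same way. Let $\alpha=\lim\lambda g'/g$. If \eqref{dini} holds, then $\gamma\in\ell^2$ and Theorem~\ref{th:ex} applies. If it fails, then $\alpha\ge0$, and we use Theorem~\ref{th:nec}(c) for $\alpha>0$ and Theorem~\ref{th:crit}(b) for $\alpha=0$.

\section{Local existence}\label{sec:loc}

\subsection{Energy estimates}

The Galerkin approximation $u^N$ is the solution of \eqref{spec} restricted to wavenumbers at most $N$, with truncated data. For any real weight $W$, it satisfies
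\begin{equation}\label{energy}
\frac{d}{dt}\sum_k\frac{W(k)}{k}|u_k|^2
=2\sum_{m,n}\bigl[W(m+n)-W(m)-W(n)\bigr]\im\bigl(\sigma(m,n)u_mu_nu_{m+n}^*\bigr).
\end{equation}
The choice $W(k)=k$ shows that $u^N$ is global.

\begin{proposition}\label{pr:energy}
Let $\varrho>0$ be locally Lipschitz, with $0\le k\varrho'(k)/\varrho(k)\le C_1$. Then $u=u^N$ satisfies
\[
\Bigl|\frac d{dt}\sum_k\varrho(k)^2|u_k|^2\Bigr|\le C A(u)\sum_k\varrho(k)^2|u_k|^2,\qquad
A(u)=\sup_j\sum_{i\le j}\gamma_{j-i}b_i(u),
\]
where $C$ depends only on $C_1$.
\end{proposition}

\pf Take $W=k\varrho^2$. By symmetry, it suffices to sum over $n\le m$ in \eqref{energy}, and there
\[
|W(m+n)-W(m)|+W(n)\le Cn\,\varrho(m)\varrho(m+n).
\]
By \eqref{basic} and the Cauchy-Schwarz inequality in $m$, the terms with $n\in D_i$ and $m\in D_j$ contribute at most
$C\gamma_{j-i}b_i\sum_{k\in D_j\cup D_{j+1}}\varrho(k)^2|u_k|^2$.
Summing over $i\le j$ gives the result. $\Box$

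\begin{proposition}\label{pr:diff}
Suppose that $\gamma_l=O(2^{\epsilon l})$ for every $\epsilon>0$. Two solutions $u$, $v$ that are bounded by $R$ in $\Bs_\infty$ satisfy
\[
\|u(t)-v(t)\|_{-1/2}\le e^{CR|t|}\|u(0)-v(0)\|_{-1/2}.
\]
\end{proposition}

\pf Let $d=u-v$ and $z=u+v$. From \eqref{spec},
\[
\frac d{dt}\|d\|_{-1/2}^2=2\im\sum_{m,n}\bigl(\sigma z_nd_md_{m+n}^*+\sigma^*z_n^*d_m^*d_{m+n}+\sigma^*z_{m+n}d_m^*d_n^*\bigr).
\]
Each series converges absolutely, being bounded by $CR^3\sum_{i\le j}\gamma_{j-i}2^{-i-2\nu j}$. The first two terms are conjugate and drop out. Put $\delta_j^2=\sum_{k\in D_j}|d_k|^2/k$. The part of the third series with $n\in D_i$, $m\in D_j$ and $n\le m$ is at most
\[
C\gamma_{j-i}\,2^{i(\mu+1)}\delta_i\;2^{j/2}\delta_j\;2^{-j\nu}R
=CR\,\gamma_{j-i}2^{-(\mu+1)(j-i)}\delta_i\delta_j .
\]
Since $\mu>-1$, the sum over $i\le j$ is at most $CR\|d\|_{-1/2}^2$. Gronwall's inequality completes the proof. $\Box$

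\subsection{Well-posedness}

\begin{theorem}\label{th:ex}
Suppose that $1\le q<\infty$ and $\gamma\in\ell^{q'}$. Then \eqref{ee} is well-posed in $\Bs_q$, and in $H^s$ for every $s>\nu$. In each of these spaces the solution exists for
\[
|t|\le t_*=\frac{c}{\|\gamma\|_{\ell^{q'}}\|f\|_{\Bs_q}},
\]
where $c>0$ depends only on $\mu$ and $q$. In particular, this holds with $q=1$ whenever $g$ is bounded.
\end{theorem}

\pf For $s\ge\nu$ and $l\ge0$, use Proposition~\ref{pr:energy} with
\begin{equation}\label{rho}
\varrho(k)=k^s\min\{k/2^l,2^l/k\}^{1/4}.
\end{equation}
This gives
\begin{equation}\label{env}
2^{l(s-\nu)}b_l(u^N(t))\le C_s\,e_l(f)\exp\Bigl(C_s\Bigl|\int_0^tA(u^N)\,dt'\Bigr|\Bigr),
\end{equation}
where $e_l(f)=\sum_j2^{-|j-l|/4}2^{j(s-\nu)}b_j(f)$. The map $f\mapsto e(f)$ is Lipschitz from $\Bs_q$ to $\ell^q$ when $s=\nu$, and from $H^s$ to $\ell^2$.

By H\"older's inequality, $A(u)\le\|\gamma\|_{\ell^{q'}}\|u\|_{\Bs_q}$. Take $s=\nu$ and the $\ell^q$-norm of \eqref{env}. A continuity argument shows that $\|u^N\|_{\Bs_q}\le C\|f\|_{\Bs_q}$ for $|t|\le t_*$ if $c$ is small. Hence the exponential in \eqref{env} is bounded on this interval, for every $s$.

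Let $X$ be $\Bs_q$ or $H^s$. By \eqref{env}, the high-frequency tails of $u^N$ are small in $X$, uniformly in $N$, in $t$, and for $f$ in a compact subset of $X$. Each Fourier coefficient is uniformly Lipschitz in $t$. The approximations are therefore precompact in $C([-t_*,t_*];X)$. Any limit is a solution with the same bounds, and it is unique by Proposition~\ref{pr:diff}.

If $f^n\to f$ in $X$, the same bounds make the corresponding solutions precompact on a common time interval. Every limit is the solution with data $f$, which proves continuous dependence. $\Box$

\section{Necessity of the bound}\label{sec:nec}

\subsection{Unbounded symbols}

\begin{theorem}\label{th:nec}
Suppose that $g$ is unbounded and satisfies \eqref{symb} and \eqref{growth}.

\smallskip\noindent
(a) If $s>\nu$, then no $F_R$ is a neighborhood of zero in $H^s$, so \eqref{ee} is ill-posed.

\smallskip\noindent
(b) If $s>\nu+C_0$, then there is a nonempty open cone in $H^s$ in which generic data have no solution.

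\smallskip\noindent
(c) If $\lambda g'(\lambda)/g(\lambda)\to\alpha\in\mathbb R$ and $s>\nu-\alpha$, then generic data in $H^s$ have no solution.
\end{theorem}

We begin with a rescaling. Choose a sequence $N\to\infty$ for which
\[
G=|g(N)|=\max_{[1,N]}|g|\to\infty .
\]
If $s>\nu$, put $\alpha'=0$. Otherwise we are in case (c) with $\alpha>0$, and we choose $\nu-s<\alpha'<\alpha$; then $\lambda^{-\alpha'}|g|$ is eventually increasing. In either case $s+\alpha'>\nu$ and, for every $\Lambda\ge1$,
\begin{equation}\label{potter}
1+|g(\lambda)|\le C_\Lambda G(\lambda/N)^{\alpha'},\qquad 1\le\lambda\le\Lambda N .
\end{equation}
Taking $\lambda=1$ shows that $N^{\nu-s}=o(G)$.

By \eqref{symb}, we may pass to a subsequence along which $g(N\xi)/G\to g_\infty(\xi)$ in $C^1_{\rm loc}(0,\infty)$. The limit satisfies $|g_\infty(1)|=1$ and $\xi|g_\infty'|\le C_0|g_\infty|$, so it has no zeros. For a trigonometric polynomial $f$, define
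\[
p(x,\xi)=\sum_{n\ne0}p_n(\xi)e^{inx},\qquad p_n=p_{-n}^*=2\xi n^\mu g_\infty(\xi/n)f_n\quad(n>0).
\]
We say that $f$ is \emph{escaping} if there is a $C^1$ curve $x=x(\xi)$, $0<\xi<\infty$, on which $p=0$ and $p_x<0$. Such a curve is a trajectory of the Hamiltonian $p$ along which the wavenumber increases through all positive values.

\begin{proposition}\label{pr:esc}
An escaping $f$ is not an interior point of the closure of any $F_R$.
\end{proposition}

\pf Suppose that the closure of $F_R$ contains the ball of radius $2\eta$ about $f$. Fix $0<\xi_0<1$, and let $x_0=x(\xi_0)$. Constants may depend on $\xi_0$ and $R$ unless we say otherwise.

\emph{The test symbol.} We can use $(p,\xi)$ as coordinates near the arc $\xi_0/2\le\xi\le2$ of the curve. Let
\[
\mathcal T(p,\xi)=\int_1^\xi\frac{d\xi'}{|p_x|},\qquad T=-\mathcal T(0,\xi_0)>0,
\]
where the integral is taken along a level curve of $p$. Choose $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=1$. For small $\delta$ and $0\le\tau\le T$, put
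\[
Q(x,\xi,\tau)=\chi(p/\delta)\,\chi\bigl((\mathcal T+T-\tau)/\delta\bigr)
\]
near the arc, and $Q=0$ elsewhere. All $x$-derivatives of $Q$ are $C^1$, because the same is true of $p$. Moreover,
\begin{equation}\label{liouville}
Q_\tau+p_\xi Q_x-p_xQ_\xi=0,\qquad Q(x_0,\xi_0,0)=1 .
\end{equation}
Write $Q=\sum_{l\in\mathbb Z}Q_l(\xi,\tau)e^{ilx}$. The norms $\|Q_l\|_{C^1}$ decrease rapidly in $l$. At $\tau=T$, the function $Q$ is supported within $O(\delta)$ of $(x(1),1)$, and $Q_{xx}=O(\delta^{-2})$. Hence $|Q_l|\le C\min\{\delta,\delta^{-1}l^{-2}\}$ there, and
\begin{equation}\label{wiener}
\sum_l\sup_\xi|Q_l(\xi,T)|\le C_2,
\end{equation}
with $C_2$ independent of $\xi_0$ and $\delta$.

\emph{The data.} Let $L=\lfloor\sqrt N\rfloor$. Add to $f$ the wave packet whose coefficients are $\eta(N\xi_0)^{-s}L^{-1/2}e^{-ikx_0}$ at the first $L$ integers $k\ge N\xi_0$. Its $H^s$-norm tends to $\eta$. After a further change of size $o(1)$ in $H^s$, we obtain data in $F_R$. Let $u$ be any corresponding solution bounded by $R$, and consider $t=\tau/G$ with $0\le\tau\le T$. For each fixed $n$, we have $u_n(t)\to f_n$ uniformly in $\tau$.

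\emph{The equation at wavenumbers of order $N$.} Let $\epsilon=\xi_0/20$. The vector
\[
\psi_k=N^{s+1/2}k^{-1/2}u_k,\qquad 8\epsilon N\le k\le4N,
\]
is bounded in $\ell^2$. For $0<|n|\le\epsilon N$, let $H_n$ be the operator on this range of indices that moves the entry at $m$ to $m+n$ and multiplies it by $h_n(m)$, where
\[
h_n(m)=2\sqrt{m(m+n)}\,n^\mu g(m/n)u_n,\qquad h_{-n}(m)=h_n(m-n)^*\qquad(n>0).
\]
The sum $H=\sum H_n$ is self-adjoint. For $9\epsilon N\le k\le3N$, equation \eqref{spec} becomes
\[
\dot\psi_k=-i(H\psi)_k+r_k,
\]
where $r_k$ contains the interactions in which all three wavenumbers exceed $\epsilon N$. For these, \eqref{growth} gives $|\sigma(k,n)|\le CN^\mu(n/N)^{2s}$ in the second sum of \eqref{spec}, while $|\sigma|\le CN^\mu$ in the first. The Cauchy-Schwarz inequality yields $|r_k|\le CN^{\mu+1-s}$, so that
\[
\|r\|_{\ell^2}\le CN^{\nu-s}=o(G).
\]

\emph{An almost conserved quantity.} For $|l|\le\epsilon N$, let $K_l$ move the entry at $m$ to $m+l$ and multiply it by $Q_l(m/N,\tau)$. Put $K=\sum K_l$ and $I(\tau)=\langle K\psi,\psi\rangle$. Only indices in $[9\epsilon N,3N]$ occur in $I$, so
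\[
\frac{dI}{d\tau}=\bigl\langle(K_\tau+iG^{-1}[H,K])\psi,\psi\bigr\rangle+o(1).
\]
The commutator $[H_n,K_l]$ is a shift by $n+l$ with the multiplier
\[
\bigl(h_n(m+l)-h_n(m)\bigr)Q_l\Bigl(\frac mN\Bigr)-\Bigl(Q_l\Bigl(\frac{m+n}N\Bigr)-Q_l\Bigl(\frac mN\Bigr)\Bigr)h_n(m).
\]
By \eqref{symb} and \eqref{potter}, $|h_n|+N|h_n'|\le CNG|n|^{\mu-\alpha'}|u_n|$. Therefore
\[
G^{-1}\|[H_n,K_l]\|\le C|n|^{\mu-\alpha'}|u_n|\,(|n|+|l|)\,\|Q_l\|_{C^1}.
\]
Since $s+\alpha'>\nu$, the tails of the sum of these bounds over $n$ and $l$ are small, uniformly in $N$ and $\tau$.

For fixed $n$, we have $h_n(N\xi)/(NG)\to p_n(\xi)$ in $C^1$. For fixed $n$ and $l$, the multiplier of $iG^{-1}[H_n,K_l]$ at $m=N\xi$ therefore converges uniformly to $il\,p_n'Q_l-in\,p_n\partial_\xi Q_l$. Summed over $n+l=j$, this is the $j$th Fourier coefficient of $p_\xi Q_x-p_xQ_\xi$. It follows from \eqref{liouville} that $\|K_\tau+iG^{-1}[H,K]\|\to0$, and hence $I(T)-I(0)\to0$.

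The form of the data gives
\[
I(0)\to\eta^2\xi_0^{-2s-1}\sum_lQ_l(\xi_0,0)e^{ilx_0}=\eta^2\xi_0^{-2s-1}.
\]
On the other hand, $I(T)$ involves only wavenumbers $k\ge N/4$, so \eqref{wiener} gives $|I(T)|\le4^{2s+1}C_2R^2$. This is a contradiction when $\xi_0$ is small. $\Box$

\medskip\noindent\textbf{Proof of Theorem~\ref{th:nec}.}
For $f=\eta\cos x$ with $\eta>0$, we have $p=2\eta\xi|g_\infty(\xi)|\cos(x+\arg g_\infty(\xi))$. Thus $f$ is escaping, which proves (a).

If $s>\nu+C_0$, the inequality $\sum_{n\ge2}n^{\mu+1+C_0}|f_n|<|f_1|/10$ defines an open cone in $H^s$. We have $|g_\infty(\xi/n)|\le n^{C_0}|g_\infty(\xi)|$. For a trigonometric polynomial in the cone, $p/(4\xi|g_\infty f_1|)$ and its $x$-derivative therefore differ by less than $1/10$ from $\cos(x+\arg(g_\infty f_1))$ and its $x$-derivative. By the implicit function theorem, $f$ is escaping. Such polynomials are dense in the cone, and (b) follows.

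In case (c), $g_\infty(\xi)=g_\infty(1)\xi^\alpha$ and $p=\xi^{1+\alpha}\tilde f(x)$, where $f\mapsto\tilde f$ is an invertible Fourier multiplier on trigonometric polynomials. Since $\tilde f$ has zero mean, it has a zero $x_1$ with $\tilde f'(x_1)\le0$. Subtracting a small positive multiple of $\sin(x-x_1)$ from $\tilde f$ makes $f$ escaping. Hence escaping data are dense. $\Box$

\subsection{Rapidly varying profiles}

\begin{theorem}\label{th:counter}
Let $\omega(\lambda)>0$ tend to infinity as $\lambda\to\infty$. There is a smooth, unbounded profile with $\lambda|g'|+\lambda^2|g''|\le\omega(\lambda)$ for which \eqref{ee} is well-posed in $H^s$ for every $s>\nu$.
\end{theorem}

\pf Choose $\chi\in C_c^\infty(0,1)$ with $\chi\ge0$ and $\max\chi=1$, and let
\[
g(\lambda)=\sum_{j\ge1}j\,\chi\bigl(2^{j+3}(\lambda/\lambda_j-1)\bigr).
\]
We take $\lambda_j\ge2^{j+3}$ and $\lambda_{j+1}\ge2^{j+2}\lambda_j$, and so large that the derivative bounds hold. Then $0\le g(\lambda)\le\log_2\lambda$, so Proposition~\ref{pr:diff} applies.

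Let $I_{j,n}=[n\lambda_j,(n+1/4)\lambda_j]$ for $1\le n\le2^j$, and let $\Phi(k)$ be the length of $[0,k]\setminus\bigcup I_{j,n}$. Each interval is preceded by a longer gap, so $k/2\le\Phi(k)\le k$. With $\varrho$ as in \eqref{rho}, use the weight $W=\Phi\,\varrho(\Phi)^2$ in \eqref{energy}. It is comparable to $k\varrho(k)^2$.

Suppose that $m/n$ lies in the support of the $j$th term of $g$. If $n\le2^j$, then $m$ and $m+n$ both lie in $I_{j,n}$, so $W(m+n)=W(m)$. If $n>2^j$, then $g(m/n)\le\log_2n$. In addition, $W(n)\le Cn(n/m)^{1/2}\varrho(m)^2$ for $n\le m$. Consequently,
\[
g(m/n)\,|W(m+n)-W(m)-W(n)|\le Cn(1+\log n)\varrho(m)\varrho(m+n).
\]
The proof of Proposition~\ref{pr:energy} now gives \eqref{env}, with $A(u)$ replaced by
\[
\sum_n(1+\log n)n^{\mu+1}|u_n|\le C\|u\|_s .
\]
The rest of the proof of Theorem~\ref{th:ex} applies, with $t_*=c/\|f\|_s$. $\Box$

\section{Non-existence in the critical spaces}\label{sec:crit}

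\begin{theorem}\label{th:crit}
Let $1<q<\infty$.

\smallskip\noindent
(a) If $g$ is bounded and $g(\lambda)=c_0+c_1/\lambda+o(1/\lambda)$ as $\lambda\to\infty$, where $c_0,c_1\in\Cx$ and $c_0\ne0$, then generic data in $\Bs_q$ have no solution in $\Bs_q$.

\smallskip\noindent
(b) If $g$ is real and $C^1$, $\lambda g'/g\to0$, and $\int_1^\infty|g|^{q'}d\lambda/\lambda=\infty$, then generic odd data in $\Bs_q$ have no solution in $\Bs_q$.
\end{theorem}

\subsection{Notation}

Multiplying all $u_k$, $k\ge1$, by a constant divides $g$ by that constant. In case (a), we may thus assume that $g=1+\beta/\lambda+o(1/\lambda)$. In case (b), we may assume that $g$ is eventually positive, and we set $\beta=0$. Let $\kappa=\mu+2$, and define a real-linear map on $\Cx$ by
\begin{equation}\label{defM}
Mz=4\kappa\re z+4i\im(\beta z).
\end{equation}

Choose a $C^1$ function $\tilde g\ge0$ that vanishes on $(0,2]$ and, for large $\lambda$, equals $1$ in case (a) and $g$ in case (b). For $N$ a power of two, put
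\[
\Gamma=\Bigl(\int_1^N\tilde g^{q'}\frac{d\lambda}\lambda\Bigr)^{1/q'},\qquad
[h]=\Bigl\|\bigl(\sup\nolimits_{D_j}|h|\bigr)_{j\ge0}\Bigr\|_{\ell^{q'}},
\]
where $h$ is a function on $[1,\infty)$. All limits below are as $N\to\infty$.

We have $\Gamma\to\infty$. Since $\lambda\tilde g'=o(\tilde g)$, the function $\tilde g$ is asymptotically constant on intervals of any fixed logarithmic length. Comparison with the integral gives
\begin{equation}\label{slow1}
\sup_{\lambda\le N}\tilde g(\lambda)=o(\Gamma),\qquad \sum_n\tilde g(N/n)^{q'}/n\ge\Gamma^{q'}/C .
\end{equation}
Similarly, if $E$ is locally bounded and vanishes on $(0,1)$, then
\begin{equation}\label{slow2}
\sup_{m\le2N}[E(m/\cdot)]=
\begin{cases}O(\Gamma)&\text{if $E=O(\tilde g)$ at infinity},\\ o(\Gamma)&\text{if $E=o(\tilde g)$ at infinity}.\end{cases}
\end{equation}

Let $u$ be a solution bounded by $R$ in $\Bs_q$. In case (b) we take odd data; then $u$ is odd by Proposition~\ref{pr:diff}, because $u_k\mapsto-u_k^*$ is a symmetry of \eqref{spec} for real $g$. Let $Y(t)$ solve
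\[
\dot Y=4\re\sum_nn^\mu u_ne^{inY},\qquad Y(0)=0 .
\]
The right-hand side is bounded and continuous, so a solution exists. In case (b) we take $Y=0$. Define
\[
w_k=-ik^{\mu+1}u_ke^{ikY},\qquad \Lambda(m,t)=\sum_n\tilde g(m/n)Mw_n(t),\qquad \Theta(m,t)=\int_0^t\Lambda(m,t')\,dt' .
\]
These quantities are real in case (b). By \eqref{basic}, $\sum_{k\in D_j}|w_k|\le b_j(u)$, so $\sum|h(k)w_k|\le R[h]$. Fix $T>0$. For real $m\le N$ and $0\le t\le T/\Gamma$, it follows from \eqref{slow2} that
\begin{equation}\label{theta}
|\Theta|\le C,\qquad m|\partial_m\Theta|=o(1).
\end{equation}

\subsection{The reduced equation}

\begin{proposition}\label{pr:red}
If $h$ is Lipschitz and vanishes for $k\ge N$, then for $0\le t\le T/\Gamma$,
\[
\Bigl|\sum_kh(k)\bigl(w_k(t)-e^{\Theta(k,t)}w_k(0)\bigr)\Bigr|\le C[kh']+o(1)[h].
\]
The constant $C$ and the term $o(1)$ depend only on $R$, $T$, $q$ and the kernel.
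\end{proposition}

\pf Since $i\dot Y=-2\sum_n(w_n-w_n^*)/n$, equation \eqref{spec} gives
\begin{align*}
\sum_kh(k)\dot w_k={}&-2\sum_{m,n}h(m)\frac mn w_m(w_n-w_n^*)
+\sum_{m,n}h(m+n)\frac{(m+n)^\kappa\sigma(m,n)}{(mn)^{\kappa-1}}w_mw_n\\
&-2\sum_{m>n}h(m-n)\frac{(m-n)^\kappa\sigma^*(m-n,n)}{(mn)^{\kappa-1}}w_mw_n^* .
\end{align*}
The terms with $n>m/2$ in the first sum, and those with $1/2<m/n<2$ in the second, contribute $O([h])$. In the third sum with $n>m/2$, put $k=m-n<n$. The coefficient is at most $2|h(k)|(k/n)^{2\mu+2}|g(n/k)|$, so these terms contribute at most
\[
CR\sum_{i\le j}\bigl(\sup\nolimits_{D_i}|h|\bigr)2^{-(2\mu+2)(j-i)}\gamma_{j-i}b_j=O([h]).
\]

Using the symmetry of the second sum, we can write all remaining terms as a sum over $\lambda=m/n\ge2$ and $m\le2N$ of
\begin{align*}
2\lambda w_m\Bigl\{&\bigl(h(m+n)(1+1/\lambda)^\kappa g(\lambda)-h(m)\bigr)w_n\\
&-\bigl(h(m-n)(1-1/\lambda)^\kappa g^*(\lambda-1)-h(m)\bigr)w_n^*\Bigr\}.
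\end{align*}
We have $\lambda|h(m\pm n)-h(m)|\le C\sup_{m/2\le k\le2m}|kh'(k)|$. By \eqref{slow2}, replacing $h(m\pm n)$ by $h(m)$ causes a total error $O(\Gamma[kh'])$. After this replacement the summand is
\[
h(m)w_m\bigl(\tilde g(\lambda)Mw_n+O(E(\lambda)|w_n|)\bigr),
\]
where $E$ is locally bounded and $E=o(\tilde g)$. Indeed, in case (a) the coefficients of $w_n$ and $w_n^*$ tend to $2(\kappa+\beta)$ and $2(\kappa-\beta^*)$. In case (b), $w_n$ is real and
\[
2\lambda\bigl((1+1/\lambda)^\kappa g(\lambda)-(1-1/\lambda)^\kappa g(\lambda-1)\bigr)=(4\kappa+o(1))g(\lambda).
\]
Using \eqref{slow2} again, we find that
\[
\Bigl|\sum_kh(k)\bigl(\dot w_k-\Lambda(k,t)w_k\bigr)\Bigr|\le\Gamma\bigl(C[kh']+o(1)[h]\bigr).
\]
Apply this at time $t'$ to $h(k)e^{\Theta(k,t)-\Theta(k,t')}$, use \eqref{theta}, and integrate over $0\le t'\le t$. $\Box$

\medskip\noindent\textbf{Proof of Theorem~\ref{th:crit}.}
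Suppose that the closure of $F_R$ contains a ball, centered at a trigonometric polynomial $f$. In case (b) we work in the odd subspace. We add to $f$ the function with coefficients $ik^{-\mu-1}(z_k+\tilde z_k)$, where $z_k=\tilde z_k=0$ for $k\ge N$ and otherwise
\[
z_k=\begin{cases}\dfrac{\Gamma}{k\log N}\,c\Bigl(\dfrac{\log k}{\log N}\Bigr)&\text{in case (a)},\\[10pt]
\dfrac\eta k\Bigl(\dfrac{\tilde g(N/k)}\Gamma\Bigr)^{q'-1}&\text{in case (b)},\end{cases}
\qquad
\tilde z_k=\begin{cases}\dfrac{\eta}{kL^{1/q}}&\text{if }k\ge2^{-L}N,\\[8pt]0&\text{if }k<2^{-L}N.\end{cases}
\]
Here $L$ is a positive integer and $c:[0,1]\to\Cx$ is a step function with $|c|\le\eta$. In case (a), $\Gamma\sim(\log N)^{1/q'}$. Using this and \eqref{slow2}, we see that the perturbation has norm at most $C\eta$, with $C$ independent of $c$, $L$ and $N$. Also, $\sup_j\sum_{k\in D_j}|z_k|\to0$.

Fix $\eta>0$ so small that the perturbed data lie in the ball. After a further change of size $o(1)$ in $\Bs_q$, they lie in $F_R$. Let $u$ be a corresponding solution.

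\emph{An upper bound.} Take $h(k)=\chi(L^{-1}\log_2(N/k))$ in Proposition~\ref{pr:red}, where $\chi\in C_c^\infty(0,1)$ is fixed and $\int\chi=1$. Then $[h]\le\|\chi\|_\infty L^{1/q'}$ and $[kh']\le CL^{1/q'-1}$. By \eqref{theta}, $\Theta(k,t)=\Theta(N,t)+o(1)$ on the support of $h$. Hence
\[
\sum_kh(k)e^{\Theta(k,t)}w_k(0)=e^{\Theta(N,t)}\eta L^{1/q'}\log2+o(1).
\]
Since $|\sum h(k)w_k(t)|\le R[h]$, we obtain
\[
\eta\log2\;e^{\re\Theta(N,T/\Gamma)}\le\|\chi\|_\infty R+C/L+o(1).
\]
Given $T$, choose $L\ge C$. Then
\begin{equation}\label{upper}
\limsup_{N\to\infty}\re\Theta(N,T/\Gamma)\le C_3,
\end{equation}
where $C_3$ depends only on $R$ and $\eta$, and not on $T$ or $c$.

\emph{A lower bound.} Now take $h(k)=\tilde g(m/k)$ with $m\le N$. By \eqref{slow1} and \eqref{slow2}, we have $[h]=O(\Gamma)$, $[kh']=o(\Gamma)$ and $\sup|h|=o(\Gamma)$. Thus $f$, $\tilde z$ and the small change in the data each contribute $o(\Gamma)$, and Proposition~\ref{pr:red} gives
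\begin{equation}\label{closed}
\Lambda(m,t)=\sum_n\tilde g(m/n)M\bigl(e^{\Theta(n,t)}z_n\bigr)+o(\Gamma),
\end{equation}
uniformly for $m\le N$ and $0\le t\le T/\Gamma$.

In case (b), the sum in \eqref{closed} is nonnegative, so $\Theta\ge-o(1)$. We insert this into \eqref{closed} with $m=N$ and use \eqref{slow1} to get $\Lambda(N,t)\ge\eta\Gamma/C-o(\Gamma)$, with $C$ independent of $T$. Hence $\Theta(N,T/\Gamma)\ge\eta T/C-o(1)$, which contradicts \eqref{upper} for large $T$.

In case (a), let $\theta_N(y,\tau)=\Theta(N^y,\tau/\Gamma)$. By \eqref{theta}, the sum in \eqref{closed} may be replaced by an integral. It follows that $\theta_N$ is bounded and satisfies, up to a uniform error $o(1)$, the equation
\begin{equation}\label{limit}
\theta(y,\tau)=\int_0^\tau\!\!\int_0^yM\bigl(c(y')e^{\theta(y',\tau')}\bigr)\,dy'\,d\tau' .
\end{equation}
By Proposition~\ref{pr:lim} below, we can choose $c$ and $T$ so that \eqref{limit} has a continuous solution on $[0,1]\times[0,T]$ with $\re\theta(1,T)>C_3$. Gronwall's inequality gives $\theta_N\to\theta$ uniformly, and this contradicts \eqref{upper}. $\Box$

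\section{A limit equation}\label{sec:lim}

It remains to show that \eqref{limit} has arbitrarily large solutions, whatever the value of $\beta$.

\begin{proposition}\label{pr:lim}
Let $M$ be given by \eqref{defM}, with $\kappa>0$ and $\beta\in\Cx$. For all $\eta,C_3>0$, there exist $T>0$ and a step function $c$ with $|c|\le\eta$ such that \eqref{limit} has a continuous solution on $[0,1]\times[0,T]$ with $\re\theta(1,T)>C_3$.
\end{proposition}

\pf By rescaling $y$ and $\tau$, we may work on any rectangle and ignore the bound on $c$.

If $\beta=0$ or $\re\beta\ne0$, there is a constant $c$ with $Mc=2$. Then $\theta=-2\log(1-y\tau)$ is a solution, and it is unbounded as $y\tau\to1$.

Otherwise, $Mz=\zeta\re z$ with $\zeta=4(\kappa+\beta)=A+iB$, where $A>0$ and $B\ne0$. Writing $\theta=\zeta\rho$ with $\rho$ real, we get $\rho_{y\tau}=\re(ce^{\zeta\rho})$. For $c=1$, the solution is $\rho=P(2\sqrt{y\tau})$, where
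\[
P''+\frac{P'}r=F(P),\qquad F(P)=e^{AP}\cos BP,\qquad P(0)=P'(0)=0 .
\]

We claim that $P(r)\to P_\infty=\pi/(2|B|)$ as $r\to\infty$. Let $V(P)=-\int_0^PF$. The energy $\frac12P'^2+V(P)$ is initially zero and has derivative $-P'^2/r$. Since $V>0$ just to the left of $0$ and $V(3P_\infty)>0$, the solution is global and stays in a compact subset of $[0,3P_\infty)$. On that set, $P_\infty$ is the only zero of $F$ and the only minimizer of $V$.

Because $\int P'^2\,dr/r<\infty$, there is a sequence of unit intervals tending to infinity on which $\int P'^2\to0$. As $P''$ is bounded, $P'\to0$ uniformly on these intervals. The equation then gives $\int F(P)\to0$, so $P\to P_\infty$ on them. The energy therefore decreases to $V(P_\infty)$, which proves the claim.

We now prove the following statement by induction on $n\ge0$. There is a sequence of step functions on $[0,n]$ whose solutions exist on $[0,n]\times[0,1]$, and for which $\rho(n,\cdot)$ is uniformly bounded and converges to $nP_\infty$ in $L^1(0,1)$.

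The case $n=0$ is trivial. Given such a sequence, extend each step function by $c=\lambda e^{-\zeta nP_\infty}$ on $(n,n+1]$, where $\lambda>0$. The increment $\tilde\rho(y,\tau)=\rho(n+y,\tau)-\rho(n,\tau)$ satisfies
\[
\tilde\rho(y,\tau)=\lambda\int_0^\tau\!\!\int_0^y\re\Bigl(e^{\zeta(\rho(n,\tau')-nP_\infty)}e^{\zeta\tilde\rho(y',\tau')}\Bigr)\,dy'\,d\tau' .
\]
The first exponential is bounded and tends to $1$ in $L^1$. By Gronwall's inequality, $\tilde\rho$ exists on $[0,1]^2$ far enough along the sequence and converges uniformly to $P(2\sqrt{\lambda y\tau})$. As $\lambda\to\infty$, the function $P(2\sqrt{\lambda\tau})$ stays bounded and tends to $P_\infty$ for each $\tau>0$. A diagonal sequence completes the induction.

Since $\re\theta=A\rho$, the result follows by taking $n>C_3/(AP_\infty)$. $\Box$

\end{document}
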